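\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfw}{\mathbf{w}}
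\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\KM}{\mathrm{K}^{M}}
\newcommand{\Br}{\mathrm{Br}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}

\title{Deligne--Lusztig varieties up to universal homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group over a finite field of characteristic $p$. The \'etale cohomology of a Deligne--Lusztig variety of $G$ depends only on its perfection. We prove two theorems on how much this perfection remembers.

First, the perfection of any irreducible Deligne--Lusztig variety, attached to a Weyl group element or to a positive braid, functorially determines the Tits building of $G$. If $G$ is absolutely simple of relative rank at least two, it therefore determines the ground field and, up to a special isogeny, the adjoint group.

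Second, cyclic shifts turn least common multiples of braids into intersections of function fields, provided that $p$ exceeds the multiplicity of every edge of the Dynkin diagram. Under this hypothesis the braid action of Brou\'e and Michel is faithful.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraic closure of $\F_p$ and let $q$ be a power of $p$. Drinfeld's half-space is the complement in $\PP^{n-1}_k$ of all $\F_q$-rational hyperplanes. R\'emy, Thuillier and Werner \cite{RTW} proved that its automorphism group is $\PGL_n(\F_q)$, by showing that an automorphism preserves the fan at infinity, which is the cone over a Tits building. The half-space also has purely inseparable endomorphisms that do not extend to $\PP^{n-1}$. They were found by Pink and Schieder \cite{PS} and by Langer \cite{Langer}, and they become invertible on the perfection.

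Drinfeld's half-space is the simplest Deligne--Lusztig variety, and inseparable maps are part of the general theory. Let $G$ be an adjoint semisimple group over $k$ with an $\F_q$-structure and Frobenius endomorphism $F$. Write $(W,S)$ for its Weyl group and $\Br^+\subseteq\Br$ for the associated braid monoid and braid group. For $\bfb=\bfs_1\cdots\bfs_d\in\Br^+$ the \emph{Deligne--Lusztig variety}
\[
X(\bfb)=\big\{B_0\xrightarrow{s_1}B_1\xrightarrow{s_2}\cdots\xrightarrow{s_d}B_d \ \big|\ B_d=F(B_0)\big\}
\]
parametrizes sequences of Borel subgroups in the indicated relative positions (see \cite{DL,BM}). For a reduced word this is the classical variety $X(w)$. It is irreducible exactly when $\bfb$ has \emph{full support}, meaning that the $s_j$ meet every $F$-orbit in $S$.

The maps used to compare these varieties, and to construct operators on their cohomology, are universal homeomorphisms but not isomorphisms. So the object on which the theory operates is the perfection $X(\bfb)^{\perf}$. This raises two questions. Does $X(\bfb)^{\perf}$ still determine the group? And do the braid operators act faithfully on it? We know of no answer to either question in the literature. We answer the first in every characteristic and the second outside of a short list of small characteristics.

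\subsection*{Recovering the building}
Denote by $\Delta(G)$ the Tits building of $G$ over $\F_q$. Its simplices are the $F$-stable parabolic subgroups of $G$. Let $G'$ be a second group as above, defined over $\F_{q'}\subseteq k$.

\begin{maintheorem}\label{mainthm_building}
Let $\bfb$ and $\bfb'$ be positive braids of full support for $G$ and $G'$. Every isomorphism of $k$-schemes $\varphi\colon X(\bfb)^{\perf}\rightarrow X(\bfb')^{\perf}$ induces an isomorphism of simplicial complexes
\[
\Delta(\varphi)\colon \Delta(G)\longrightarrow\Delta(G')
\]
such that the following properties hold:
\begin{enumerate}[(i)]
\item the assignment $\varphi\mapsto\Delta(\varphi)$ is compatible with composition; and
\item if $\varphi$ comes from a bijective isogeny $\theta\colon G\rightarrow G'$ that commutes with the Frobenius endomorphisms, then $\Delta(\varphi)$ is the map $P\mapsto\theta(P)$.
\end{enumerate}
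\end{maintheorem}

No equivariance of $\varphi$ is assumed. Combining Theorem \ref{mainthm_building} with Tits' description of the isomorphisms between buildings gives the following.

\begin{maincorollary}\label{maincor_group}
Suppose that $G$ and $G'$ are absolutely simple and that $G$ has relative rank at least two. If an irreducible Deligne--Lusztig variety of $G$ and one of $G'$ have isomorphic perfections, then $q=q'$. Moreover, either $G\cong G'$ over $\F_q$, or $p=2$ and the two groups have types $B_n$ and $C_n$.
\end{maincorollary}

The exception does occur (see Example \ref{example_BC}). The closest earlier results concern Coxeter elements. Muller \cite{Muller} recently generalized \cite{RTW} to all Coxeter varieties. He shows that their automorphisms extend to the standard compactification and hence act on the building. Following \cite{Langer}, he uses that the log canonical bundle is ample, and this argument requires separability. Kurul and Werner \cite{KW} do allow inseparable endomorphisms. They treat complements of hyperplane arrangements, such as Drinfeld's half-space, and use the embedding into a torus given by the invertible functions.

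In place of pluricanonical forms or units we use the group $\Lambda(X)$ of unramified classes of degree $d=\dim X$ in the Milnor $K$-theory of $k(X)$ modulo $p$. Pullback along an inseparable map kills these classes. After division by the degree, however, it becomes an isomorphism that commutes with residues. The chambers of $\Delta(G)$ then appear as the nonzero $d$-fold residues on $\Lambda(X)$, and the panels are read off from the $(d-1)$-fold residues. For Drinfeld's half-space, the relation between logarithmic forms and Steinberg representations was studied by Grosse-Kl\"onne \cite{GK}.

\subsection*{Cyclic shifts and the braid group}
Write $\bfx\preceq\bfy$ if $\bfx$ is a left divisor of $\bfy$ in $\Br^+$, and $\bfx\vee\bfy$ for the least common multiple with respect to $\preceq$. If a generator $\bfs$ divides $\bfb$, there is a \emph{cyclic shift}
\[
\Phi_{\bfs}\colon X(\bfb)\longrightarrow X\big(\bfs^{-1}\bfb F(\bfs)\big),\qquad (B_0,\ldots,B_d)\longmapsto\big(B_1,\ldots,B_d,F(B_1)\big).
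\]
We call $\bfx\in\Br^+$ \emph{admissible} for $\bfb$ if it is the product of a sequence of generators by which one can shift successively. The composite of these shifts is a universal homeomorphism $\Phi_{\bfx}$ from $X(\bfb)$ to $X(\bfx^{-1}\bfb F(\bfx))$. This construction goes back to \cite[Theorem 1.6]{DL} and was developed by Brou\'e and Michel \cite{BM} and by Digne and Michel \cite{DM_endo,DM_parabolic}. Let $K$ be the function field of $X(\bfb)$, and let $K_{\bfx}\subseteq K$ be the pullback of the function field of the target of $\Phi_{\bfx}$.

For the next two results we assume:
\begin{equation}\label{eq_hyp}
p\text{ is larger than the multiplicity of every edge of the Dynkin diagram of }G. \tag{$\ast$}
\end{equation}
This is no condition in types $A$, $D$ and $E$. It excludes $p=2$ in types $B$, $C$ and $F_4$, and $p=2,3$ in type $G_2$.

\begin{maintheorem}\label{mainthm_lcm}
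Assume \eqref{eq_hyp}. Let $\bfb$ have full support and let $\bfx$ and $\bfy$ be admissible for $\bfb$.
\begin{enumerate}[(i)]
\item The braid $\bfx\vee\bfy$ is admissible and $K_{\bfx}\cap K_{\bfy}=K_{\bfx\vee\bfy}$.
\item We have $K_{\bfy}\subseteq K_{\bfx}$ if and only if $\bfx\preceq\bfy$. In this case $\bfx^{-1}\bfy$ is admissible for $\bfx^{-1}\bfb F(\bfx)$.
\end{enumerate}
In particular, the morphism $\Phi_{\bfx}$ determines the braid $\bfx$.
\end{maintheorem}

Let $M(\bfb)$ be the monoid of admissible braids $\bfx$ with $\bfx^{-1}\bfb F(\bfx)=\bfb$, and let $\Gamma(\bfb)\subseteq\Br$ be the group that it generates.

\begin{maincorollary}\label{maincor_faithful}
Assume \eqref{eq_hyp} and let $\bfb$ have full support. The cyclic shifts define a faithful right action of $\Gamma(\bfb)$ on $X(\bfb)^{\perf}$, which induces the trivial action on $\Delta(G)$. An element of $\Gamma(\bfb)$ acts by an endomorphism of the variety $X(\bfb)$ if and only if it lies in $M(\bfb)$.
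\end{maincorollary}

For instance, if $F$ acts on $W$ as conjugation by the longest element $w_0$, then the whole braid group $\Br$ acts faithfully on the perfection of the open subset $X(w_0)$ of the flag variety. Operators of this kind have mostly been studied through their action on cohomology, where they satisfy Hecke relations (see \cite{BM,DM_endo,DMR}). Corollary \ref{maincor_faithful} shows that on the variety itself they satisfy only the relations that hold in $\Br$.

\begin{remark*}
We do not determine the full automorphism group of $X(\bfb)^{\perf}$. Corollary \ref{maincor_faithful} places $\Gamma(\bfb)$ in the kernel of $\varphi\mapsto\Delta(\varphi)$, but we do not prove that it is the whole kernel. We also leave open whether the action is faithful when \eqref{eq_hyp} fails, and we do not treat the Suzuki and Ree groups.
\end{remark*}

\bigskip
\part{Residues and the Tits building}

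\section{The boundary of a Deligne--Lusztig variety}\label{section_boundary}

Throughout this part we fix a word $(s_1,\ldots,s_d)$ of full support with $d\geq 1$, and write $X$ for the associated Deligne--Lusztig variety.

\subsection{Strata, chambers, and panels}\label{subsec_strata}
Let $\calB$ be the variety of Borel subgroups of $G$. For $s\in S$ let $\pi_s\colon\calB\rightarrow\calP_s$ be the $\PP^1$-bundle over the variety of parabolic subgroups of type $\{s\}$. Set
\[
Z=\big\{(B_0,\ldots,B_d)\in\calB^{d+1}\ \big|\ \pi_{s_j}(B_{j-1})=\pi_{s_j}(B_j)\text{ for all }j\big\}.
\]
Let $\Xbar\subseteq Z$ be the subscheme on which $B_d=F(B_0)$, and let $D_j\subseteq\Xbar$ be the subscheme on which $B_{j-1}=B_j$. We use the following facts from \cite[Lemma 9.11]{DL} and \cite[Section 2.3]{DMR}.
\begin{itemize}
\item For any word, $\Xbar$ is smooth and projective of pure dimension $d$. The $D_j$ are smooth divisors meeting transversally, and $X$ is the complement of $D=D_1+\cdots+D_d$.
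\item The variety $\Xbar$ is irreducible if and only if the word has full support.
\end{itemize}

The intersection of all $D_j$ is the set $\calB^F$ of \emph{chambers} of $\Delta(G)$. A \emph{panel} is the set of chambers contained in an $F$-stable parabolic subgroup whose type is a single $F$-orbit in $S$. No panel is contained in a different panel.

A point of $\bigcap_{i\neq j}D_i$ is given by a Borel subgroup $B_0$ with $\pi_{s_j}(B_0)=\pi_{s_j}(F(B_0))$. The parabolic subgroup $P\supseteq B_0$ whose type is the orbit of $s_j$ is then $F$-stable. The points with a given $P$ form the compactified Deligne--Lusztig variety of the word $(s_j)$ for the Levi quotient of $P$. This is an irreducible curve $C_{j,P}$, which we call a \emph{boundary curve}. The chambers on $C_{j,P}$ form the panel of $P$. Since the word has full support, every panel arises in this way.

\subsection{A logarithmic volume form for every chamber}
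Fix a chamber $B^-$. Choose an opposite Borel subgroup $B^+$, with unipotent radical $U$, and parametrize the simple root subgroups of $U$ with respect to $B^+\cap B^-$ by $x_s\colon\mathbb{G}_a\rightarrow U$. The Borel subgroups opposite to $B^-$ form an open cell in $\calB$, which we identify with $U$. Its complement is a reduced divisor $E=\sum_{s\in S}E_s$. Here $E_s$ has degree one on the fibers of $\pi_s$ and is a pullback along $\pi_{s'}$ for $s'\neq s$. Since $E$ is defined over $\F_q$, we have $F^\ast E=qE$.

If $B_{j-1}$ and $B_j$ correspond to $u_{j-1},u_j\in U$, then $u_j=u_{j-1}x_{s_j}(t_j)$ for a unique scalar $t_j$. This defines rational functions $t_1,\ldots,t_d$ on $Z$. They are regular at the chambers opposite to $B^-$, where they cut out the $D_j$, so they restrict to nonzero rational functions on $\Xbar$. For Coxeter elements these are the coordinates used by Lusztig in \cite{Lusztig}. The next lemma is an explicit version of Hansen's formula for the canonical bundle \cite{Hansen}.

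\begin{lemma}\label{lemma_form}
The form $\eta_{B^-}=\dlog t_1\wedge\cdots\wedge\dlog t_d$ is a regular section of $\omega_{\Xbar}(D)$ with divisor $(q-1)\pr_0^\ast E$. In particular, it vanishes at $(B_0,\ldots,B_d)$ if and only if $B_0$ is not opposite to $B^-$.
\end{lemma}

\begin{proof}
First consider a single step, that is, the $\PP^1$-bundle $\calB\times_{\calP_s}\calB\rightarrow\calB$ given by $(x,y)\mapsto y$, together with its function $t$. Locally on $\calP_s$ we regard $x$ and $y$ as vectors of homogeneous coordinates on $\PP^1$, and $E_s$ as the zero scheme of a linear form $\lambda$. For general $y$ the function $t$ has a simple zero at $x=y$, a simple pole at $\lambda(x)=0$, and no other zeros or poles. Along the fibers we therefore have
\[
\dlog t=\dlog\frac{\det(x,y)}{\lambda(x)}=-\frac{\lambda(y)}{\lambda(x)}\cdot\frac{\det(x,dx)}{\det(x,y)}\ .
\]
As a rational section of the relative canonical bundle twisted by the diagonal, this form has divisor $y^\ast E_s-x^\ast E_s=y^\ast E-x^\ast E$.

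The projection $\pr_d\colon Z\rightarrow\calB$ is a tower of pullbacks of these bundles, and $t_j$ depends only on $B_{j-1}$ and $B_j$. So the relative form $\bigwedge_j\dlog t_j$ is the tensor product of the $d$ fiberwise forms. As a rational section of $\omega_{Z/\calB}$ twisted by the $d$ diagonals, it has divisor
\[
\sum_{j=1}^d\big(\pr_j^\ast E-\pr_{j-1}^\ast E\big)=\pr_d^\ast E-\pr_0^\ast E\ .
\]
On $\Xbar$ we have $\pr_d=F\circ\pr_0$, and the differential of $F$ is zero. Hence the surjection $\Omega^1_Z\vert_{\Xbar}\rightarrow\Omega^1_{\Xbar}$ factors through $\Omega^1_{Z/\calB}\vert_{\Xbar}$. The resulting map is an isomorphism, because both sheaves are locally free of rank $d$. Finally, the diagonals restrict to the $D_j$, and $\pr_d^\ast E$ restricts to $q\pr_0^\ast E$.
\end{proof}

\begin{lemma}\label{lemma_separation}
Let $B$ be a chamber and let $P$ be an $F$-stable parabolic subgroup that does not contain $B$. Then there is a chamber $B^-$ that is opposite to $B$ but not to any Borel subgroup of $P$.
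\end{lemma}

\begin{proof}
By Lang's theorem $B\cap P$ contains an $F$-stable maximal torus $T$ of $G$. Let $B^-\supseteq T$ be opposite to $B$. If $B^-$ were opposite to a Borel subgroup of $P$, we would have $\Lie B^-+\Lie P=\Lie G$. Then every root of $T$ in $B$ would be a root of $P$, and so $B\subseteq P$.
\end{proof}

\section{Unramified symbols}\label{section_symbols}

\subsection{Milnor \texorpdfstring{$K$}{K}-theory}
We refer to \cite[Chapter 7]{GS} for the Milnor $K$-groups $\KM_n(K)$ of a field $K$. For a finite extension $K/K'$ there are restriction and norm maps with $N\circ\res=[K:K']$. A discrete valuation $v$ with residue field $k(v)$ has a residue map $\partial_v\colon\KM_n(K)\rightarrow\KM_{n-1}(k(v))$. It kills symbols of units and sends $\{\pi,u_2,\ldots,u_n\}$ to $\{\overline{u}_2,\ldots,\overline{u}_n\}$ for a uniformizer $\pi$ and units $u_i$. If $v$ lies over $v'$ with ramification index $e$, then $\partial_v\circ\res=e\cdot\res\circ\,\partial_{v'}$.

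We need two theorems on fields $K$ of characteristic $p$:
\begin{itemize}
\item the groups $\KM_n(K)$ have no $p$-torsion (Izhboldin \cite{Izhboldin}); and
\item the map $\dlog\colon\KM_n(K)/p\rightarrow\Omega^n_K$ given by $\{f_1,\ldots,f_n\}\mapsto\bigwedge_i\dlog f_i$ is injective (Bloch--Gabber--Kato \cite[Theorem 2.1]{BK}).
\end{itemize}

Now let $K$ be finitely generated of transcendence degree $d$ over $k$. A valuation of $K$ is \emph{divisorial} if it is defined by a prime divisor on a normal model of $K$. A \emph{chain} of length $m$ is a sequence $v=(v_1,\ldots,v_m)$, where $v_1$ is a divisorial valuation of $K$ and $v_{i+1}$ is a divisorial valuation of $k(v_i)$. We write $\calO_v\subseteq K$ for the composite valuation ring and $f\mapsto\overline{f}$ for the map to its residue field $k(v)=k(v_m)$. We set $\partial_v=\partial_{v_m}\circ\cdots\circ\partial_{v_1}$.

\begin{definition}
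Let $Y$ be a normal variety with function field $K$. The group of \emph{unramified symbols} of $Y$ is
\[
\Lambda(Y)=\big\{\xi\in\KM_d(K)/p\ \big|\ \partial_H\xi=0\text{ for every prime divisor }H\subseteq Y\big\}.
\]
\end{definition}

A chain $v$ of length $d$ defines a linear form $\partial_v\colon\Lambda(Y)\rightarrow\F_p$.

\subsection{Invariance under universal homeomorphisms}
In a finite purely inseparable extension every valuation extends uniquely and the residue extension is purely inseparable. So the two fields have the same chains.

\begin{lemma}\label{lemma_inseparable}
Let $k\subseteq K'\subseteq K$, with $K/K'$ purely inseparable of degree $n$. There is a unique isomorphism $\iota\colon\KM_d(K')\rightarrow\KM_d(K)$ with $n\cdot\iota=\res$. These isomorphisms commute with the residue maps of all chains.
\end{lemma}

\begin{proof}
Choose $a$ such that $K''=K^{p^a}$ is contained in $K'$, and put $n'=[K':K'']$. Then $nn'=p^{ad}$. Since there is no $p$-torsion, the restriction maps are injective, and we regard them as inclusions $\KM_d(K'')\subseteq\KM_d(K')\subseteq\KM_d(K)$. By multilinearity we have $\KM_d(K'')=p^{ad}\,\KM_d(K)$.

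For $\xi\in\KM_d(K)$ the element $p^{ad}\xi$ lies in $\KM_d(K')$, so that $p^{ad}N\xi=np^{ad}\xi$ and hence $N\xi=n\xi$. This shows $n\,\KM_d(K)\subseteq\KM_d(K')$. The same argument for $K'/K''$ gives
\[
n'\,\KM_d(K')\subseteq\KM_d(K'')=n'n\,\KM_d(K)\ .
\]
Therefore $\KM_d(K')=n\,\KM_d(K)$, which proves the first claim.

Let $v$ be a divisorial valuation of $K$ lying over $v'$, with ramification index $e$ and residue degree $f$. We have $ef=n$, because $v$ is the only extension of $v'$ and the normalization of a variety in a finite extension is finite. Thus
\[
n\cdot\partial_v\circ\iota=\partial_v\circ\res=e\cdot\res\circ\,\partial_{v'}=ef\cdot\iota\circ\partial_{v'}\ ,
\]
where the last $\iota$ belongs to $k(v)/k(v')$. We cancel $n$ and conclude by induction on the length of the chain.
\end{proof}

\begin{corollary}\label{cor_invariance}
Let $Y$ and $Y'$ be normal varieties. A $k$-isomorphism $Y^{\perf}\cong Y'^{\perf}$ induces a bijection $v\leftrightarrow v'$ between chains and an isomorphism $\Lambda(Y)\cong\Lambda(Y')$. This isomorphism identifies the kernels of $\partial_v$ and $\partial_{v'}$. For chains of maximal length it identifies the linear forms $\partial_v$ and $\partial_{v'}$.
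\end{corollary}

\begin{proof}
The isomorphism identifies the perfect closures of the function fields $K$ and $K'$, and it matches the valuations defined by prime divisors of $Y$ with those defined by prime divisors of $Y'$. The compositum $KK'$ is finite and purely inseparable over both fields. Apply Lemma \ref{lemma_inseparable} to both extensions and reduce modulo $p$.
\end{proof}

\subsection{Symbols and differential forms}
Let $\xi\in\KM_d(K)/p$. Along a divisorial valuation $v$ the form $\dlog\xi$ has at most a simple pole, and its Poincar\'e residue is $\dlog\partial_v\xi$. It suffices to check this on the two kinds of symbols that appear in the definition of $\partial_v$, where it is clear. This has two consequences.

First, if $Y$ is smooth, the injectivity of $\dlog$ shows that $\xi$ lies in $\Lambda(Y)$ if and only if $\dlog\xi$ is regular on $Y$.

Second, the Poincar\'e residue is linear over the valuation ring. So, by induction on the length of a chain $v$, for all $\xi,\zeta\in\KM_d(K)/p$ and $f\in\calO_v$ we have
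\begin{equation}\label{eq_residue}
\dlog\xi=f\cdot\dlog\zeta\qquad\Longrightarrow\qquad\dlog\partial_v\xi=\overline{f}\cdot\dlog\partial_v\zeta\ .
\end{equation}
In degree zero $\dlog$ is the inclusion of $\F_p$ into $k$.

\section{Reconstruction of the building}\label{section_reconstruction}

We return to the Deligne--Lusztig variety $X$ and write $\Lambda=\Lambda(X)$. For $\xi\in\Lambda$ the form $\dlog\xi$ is regular on $X$ and has at most simple poles along $D$. We always view it as a section of $\omega_{\Xbar}(D)$. By Lemma \ref{lemma_form}, every chamber $B^-$ gives an element $\xi_{B^-}=\{t_1,\ldots,t_d\}$ of $\Lambda$.

\subsection{Computing the residues}
For a chamber $x\in\calB^F$, the components of $D_1\supseteq D_1\cap D_2\supseteq\cdots$ through $x$ define a chain of length $d$. Let $\rho_x\colon\Lambda\rightarrow\F_p$ be its residue map. For a chain $v$ of length $d-1$ we set
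\[
\Pi(v)=\big\{x\in\calB^F\ \big|\ \rho_x(\xi)=0\text{ for all }\xi\in\Lambda\text{ with }\partial_v\xi=0\big\}.
\]

\begin{proposition}\label{prop_residues}
The residue maps on $\Lambda$ have the following properties.
\begin{enumerate}[(i)]
\item The linear forms $\rho_x$ are nonzero and pairwise non-proportional.
\item Let $v$ be a chain of length $d$ such that $\partial_v$ is nonzero on $\Lambda$. Then the center of $\calO_v$ on $\Xbar$ is a chamber $x$, and $\partial_v$ is a multiple of $\rho_x$.
\item The panels are exactly the maximal sets among the $\Pi(v)$, where $v$ runs over the chains of length $d-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be a chain of length $m$ and let $x\in\Xbar$ be the center of $\calO_v$. Suppose that $x$ lies on exactly $c$ of the divisors $D_j$, with local equations $z_1,\ldots,z_c$. Complete these to a system of local parameters at a general closed point of the closure of $x$, and add $1$ to each new parameter. We obtain units $z_{c+1},\ldots,z_d$ at $x$ such that, for $\zeta=\{z_1,\ldots,z_d\}$, the form $\dlog\zeta$ generates $\omega_{\Xbar}(D)$ at $x$. For $\xi\in\Lambda$ we may thus write $\dlog\xi=f\cdot\dlog\zeta$ with $f\in\calO_{\Xbar,x}\subseteq\calO_v$. Now \eqref{eq_residue} gives three statements.
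\begin{enumerate}[(a)]
\item If $c<m$, then $\partial_v$ is zero on $\Lambda$. Indeed, after $c$ residues $\zeta$ has become a multiple of a symbol of units, which the next residue kills.
\item If $\dlog\xi$ vanishes at $x$, then $\partial_v\xi=0$, because $\overline{f}=0$.
\item If $c=m=d$, then $\partial_v\xi=f(x)\cdot\partial_v\zeta$. If moreover $v$ is cut out by the $D_j$, taken in any order, then $\partial_v\zeta=\pm1$. In particular, $\rho_x(\xi)=\pm f(x)$.
\end{enumerate}
Part (ii) follows from (a) and (c).

By (c) and Lemma \ref{lemma_form}, we have $\rho_x(\xi_{B^-})\neq0$ if and only if $x$ is opposite to $B^-$. So $\rho_x\neq 0$. Given chambers $x\neq y$, Lemma \ref{lemma_separation} provides a chamber $B^-$ that is opposite to $y$ but not to $x$. This proves Part (i).

For Part (iii) let $v$ have length $d-1$. If $c<d-1$, then $\Pi(v)$ is empty by (a) and Part (i). Otherwise the center of $v$ lies on a boundary curve $C_{j,P}$. Let $y$ be a chamber outside the panel of $P$, and choose $B^-$ as in Lemma \ref{lemma_separation}. By Lemma \ref{lemma_form} the section $\dlog\xi_{B^-}$ vanishes on all of $C_{j,P}$. So $\partial_v\xi_{B^-}=0$ by (b), whereas $\rho_y(\xi_{B^-})\neq0$. Hence $y\notin\Pi(v)$, and $\Pi(v)$ is contained in the panel of $P$.

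Conversely, given $C_{j,P}$, let $v$ be the chain that is cut out by the $D_i$ with $i\neq j$ and ends in this curve. For every chamber $x$ on $C_{j,P}$ we have $\rho_x=\pm\partial_x\circ\partial_v$ by (c), and so $x\in\Pi(v)$. Thus every panel is one of the sets $\Pi(v)$, and every $\Pi(v)$ lies in a panel. Since no panel contains another, Part (iii) follows.
\end{proof}

\subsection{Proofs of Theorem \ref{mainthm_building} and Corollary \ref{maincor_group}}
We use two theorems of Tits.
\begin{itemize}
\item A bijection between the sets of chambers of two spherical buildings that preserves adjacency in both directions extends uniquely to an isomorphism of simplicial complexes \cite[Theorem 3.21]{Tits}.
\item If $G$ and $G'$ are adjoint and absolutely simple of relative rank at least two, every isomorphism $\Delta(G)\rightarrow\Delta(G')$ is induced by an isomorphism $\alpha$ between the ground fields and a special isogeny ${}^{\alpha}G\rightarrow G'$ defined over the ground field of $G'$. This isogeny is an isomorphism unless the Dynkin diagram has an edge of multiplicity $p$, in which case it may exchange long and short roots \cite[5.7.3 and Theorem 5.8]{Tits}.
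\end{itemize}

\begin{proof}[Proof of Theorem \ref{mainthm_building}]
Choose words for $\bfb$ and $\bfb'$, with compactifications $\Xbar$ and $\Xbar'$. By Parts (i) and (ii) of Proposition \ref{prop_residues}, the chambers of $\Delta(G)$ correspond bijectively to the lines in the dual of $\Lambda$ that are spanned by the residue map of a chain of length $d$. Part (iii) describes the panels in terms of these lines and of the kernels of the residue maps of chains of length $d-1$. By Corollary \ref{cor_invariance}, all of these data are preserved by $\varphi$. So $\varphi$ induces a bijection between the sets of chambers that matches the panels, and this bijection extends to an isomorphism $\Delta(\varphi)$.

Explicitly, if $v$ is a chain of length $d$ with center $x$ whose residue map is nonzero on $\Lambda$, then $\Delta(\varphi)(x)$ is the center on $\Xbar'$ of the corresponding chain. Property (i) follows from this description.

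A bijective isogeny $\theta$ that commutes with the Frobenius endomorphisms induces a bijection $S\rightarrow S'$. It also induces a finite bijective morphism from $\Xbar$ to the compactification attached to the image word. This morphism sends centers to centers, which proves Property (ii) for this choice of words.

It remains to see that the choice of words is irrelevant. Applying Property (ii) to inner automorphisms, we find that a $G^F$-equivariant isomorphism $\varphi$ induces a $G^F$-equivariant automorphism of $\Delta(G)$. Such an automorphism is the identity, since the stabilizer of a chamber in $G^F$ fixes no other chamber. This applies to the canonical isomorphism between the varieties attached to two words for the same braid (see Section \ref{section_shifts}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor_group}]
By Theorem \ref{mainthm_building} the two buildings are isomorphic, so $G'$ also has relative rank at least two. Tits' second theorem gives $q=q'$ and a special isogeny ${}^{\alpha}G\rightarrow G'$. An adjoint group over $\F_q$ is determined by its Dynkin diagram with the action of $F$, and hence ${}^{\alpha}G\cong G$. Exchanging long and short roots changes the type only for $B_n$ and $C_n$.
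\end{proof}

\bigskip
\part{Cyclic shifts and the braid group}

\section{Cyclic shifts and their fibers}\label{section_shifts}

The monoid $\Br^+$ embeds into $\Br$, and any two of its elements have a least common multiple \cite{BS}. We denote its length function by $\ell$ and abbreviate $\bfb^{\bfx}=\bfx^{-1}\bfb F(\bfx)$.

A \emph{gallery} of type $(s_1,\ldots,s_d)$ is a sequence $B_0\xrightarrow{s_1}\cdots\xrightarrow{s_d}B_d$. A gallery of reduced type is determined by its two ends. So a braid relation induces a $G$-equivariant isomorphism between varieties of galleries. By a theorem of Deligne \cite{Deligne}, the resulting isomorphism between the varieties attached to two words for $\bfb$ does not depend on the chosen sequence of braid relations. We obtain a variety $O(\bfb)$ of galleries of type $\bfb$, with identifications $O(\bfw\bfc)=O(\bfw)\times_{\calB}O(\bfc)$. In particular, $X(\bfb)\subseteq O(\bfb)$ depends only on $\bfb$.

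For $\bfb=\bfw\bfc$ we write a point of $X(\bfb)$ as a pair $(g,h)$ of galleries of types $\bfw$ and $\bfc$, and define
\[
\Phi_{\bfw}\colon X(\bfb)\longrightarrow X(\bfb^{\bfw}),\qquad (g,h)\longmapsto\big(h,F(g)\big).
\]
This morphism is $G^F$-equivariant, and it is the composite of the shifts by the letters of any word for $\bfw$. Both $\Phi_{\bfc}\circ\Phi_{\bfw}$ and $\Phi_{F(\bfw)}\circ\Phi_{\bfc}$ are given by $F$. Hence $\Phi_{\bfw}$ is an isomorphism on perfections. If $\bfb$ has full support, so does $\bfb^{\bfw}$.

\begin{lemma}\label{lemma_fiber}
Let $(g,h)$ be a closed point of $X(\bfw\bfc)$ and let $A$ be the variety of galleries of type $\bfw$ with the same last term as $g$. The scheme-theoretic fiber of $\Phi_{\bfw}$ through $(g,h)$ is the closed subscheme of $A\times\{h\}$ defined by the $q$-th powers of the functions vanishing at $g$. In particular, $\Phi_{\bfw}$ has degree $q^{\ell(\bfw)}$.
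\end{lemma}

\begin{proof}
For a $k$-algebra $R$, the $R$-points of the fiber are the pairs $(g',h)$ with $g'\in A(R)$ and $F(g')=F(g)$. This is the stated subscheme. It has length $q^{\ell(\bfw)}$, because $A$ is smooth of dimension $\ell(\bfw)$.
\end{proof}

\begin{definition}
A word $x=(r_1,\ldots,r_n)$ in $S$ is \emph{admissible} for $\bfb$ if $\mathbf{r}_i\preceq\bfb^{\mathbf{r}_1\cdots\mathbf{r}_{i-1}}$ for $i=1,\ldots,n$. In this case we set $\Phi_x=\Phi_{\mathbf{r}_n}\circ\cdots\circ\Phi_{\mathbf{r}_1}$. If $\bfb$ has full support, we write $K_x\subseteq K$ for the pullback of the function field of the target of $\Phi_x$.
\end{definition}

The morphism $\Phi_x$ depends only on the braid $\bfx$ represented by $x$. This is known (see \cite{DM_parabolic}), and in the cases that we need it also follows from Proposition \ref{prop_lcm} below. By Lemma \ref{lemma_fiber} we have
\begin{equation}\label{eq_degree}
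[K:K_x]=q^{\ell(\bfx)}.
\end{equation}

\section{Least common multiples and intersections of fields}\label{section_lcm}

In this section we assume \eqref{eq_hyp} and that $\bfb$ has full support.

\subsection{Two generators}
For a smooth algebraic group $V$ we denote by $V_r$ the kernel of the $r$-th relative Frobenius $V\rightarrow V^{(p^r)}$.

\begin{lemma}\label{lemma_generation}
Let $\alpha\neq\beta$ be simple roots of $G$ with respect to some Borel subgroup and maximal torus. Let $V$ be the product of the root subgroups $U_\gamma$, taken over all roots $\gamma$ that are nonnegative combinations of $\alpha$ and $\beta$. Then a closed subgroup scheme $H\subseteq V_r$ that contains $(U_\alpha)_r$ and $(U_\beta)_r$ is equal to $V_r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. In a Chevalley basis, the bracket of two root vectors of $V$ whose roots add up to a root is a multiple of a root vector. The coefficient is a nonzero integer whose absolute value is at most the multiplicity of the edge between $\alpha$ and $\beta$. By \eqref{eq_hyp} it is nonzero in $k$. So $\Lie V$ is generated by $\Lie U_\alpha$ and $\Lie U_\beta$. Hence $\Lie H=\Lie V$, and therefore $H\supseteq V_1$.

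The relative Frobenius identifies $V_r/V_1$ with $(V^{(p)})_{r-1}$, and the image of $H$ contains the $(r-1)$-st Frobenius kernels of the two simple root subgroups. By induction this image is everything.
\end{proof}

\begin{proposition}\label{prop_square}
Let $\bfs$ and $\bft$ be generators that both divide $\bfb$, and let $\bfw=\bfs\vee\bft$. Then $K_{\bfs}\cap K_{\bft}=K_{\bfw}$.
\end{proposition}

\begin{proof}
We may assume $s\neq t$. Then $\bfw$ is represented by the two reduced words $sts\cdots$ and $tst\cdots$ for the longest element of $\langle s,t\rangle$, and $\bfw\preceq\bfb$. The morphism $\Phi_{\bfw}$ factors through $\Phi_{\bfs}$ and through $\Phi_{\bft}$, so that $K_{\bfw}\subseteq K_{\bfs}\cap K_{\bft}$.

Let $f\in K_{\bfs}\cap K_{\bft}$. We claim that $f$ is constant on the scheme-theoretic fiber of $\Phi_{\bfw}$ through a general closed point $(g,h)$.

Write $g=(B_0,\ldots,B_m)$, using the word that begins with $s$. Choose a maximal torus in $B_0\cap B_m$. It lies in every $B_j$, since $g$ is determined by its ends. Let $\alpha$ and $\beta$ be the negatives of the simple roots of $B_0$ that belong to $s$ and $t$, and let $V$ be as in Lemma \ref{lemma_generation}. The roots of $V$ are the roots of $B_m$ that are not roots of $B_0$. By the Bruhat decomposition, $v\mapsto v\cdot g$ is an isomorphism from $V$ onto the variety $A$ of Lemma \ref{lemma_fiber}. It identifies the fiber with $V_r$, where $q=p^r$.

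On this fiber, $\Phi_{\bfs}(v\cdot g,h)$ depends only on $v\cdot B_1,\ldots,v\cdot B_m$. The gallery $g$ crosses the wall of $\alpha$ in its first step and never again, so $U_\alpha$ is contained in $B_1,\ldots,B_m$. Hence $\Phi_{\bfs}\vert_{V_r}$, and with it $f\vert_{V_r}$, is invariant under right translation by $(U_\alpha)_r$. Using the other word, we see that $f\vert_{V_r}$ is also invariant under $(U_\beta)_r$. The stabilizer of $f\vert_{V_r}$ under right translation is a closed subgroup scheme of $V_r$. By Lemma \ref{lemma_generation} it is all of $V_r$, and the claim follows.

Over a small enough affine open subset of its target, $\Phi_{\bfw}$ is given by a finite ring extension $R'\subseteq R$ such that $f\in R$, the $R'$-module $R/R'$ is free, and the claim holds for all closed fibers. The class of $f$ in $R/R'$ then vanishes modulo every maximal ideal of $R'$. So it is zero, and $f\in K_{\bfw}$.
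\end{proof}

\subsection{Arbitrary braids}
We pass from generators to arbitrary braids by the induction that underlies the word reversing algorithm of \cite{Dehornoy}.

\begin{proposition}\label{prop_lcm}
Let $x$ and $y$ be admissible words for $\bfb$, representing $\bfx$ and $\bfy$. Then there are words $u$ and $v$ such that $xu$ and $yv$ are admissible, both represent $\bfx\vee\bfy$, and
\[
\Phi_{xu}=\Phi_{yv}\qquad\text{as well as}\qquad K_x\cap K_y=K_{xu}\ .
\]
\end{proposition}

\begin{proof}
We use induction on $n=\ell(\bfx\vee\bfy)$, for all $\bfb$ at once. The statement is clear if $x$ or $y$ is empty. Otherwise write $x=sx'$ and $y=ty'$, and let $\bfw=\bfs\vee\bft$. This braid divides both $\bfb$ and $\bfx\vee\bfy$. Choose words $sa$ and $ta'$ for $\bfw$, where $a$ and $a'$ are empty if $s=t$. Both words are admissible and define the morphism $\Phi_{\bfw}$.

The words $x'$ and $a$ are admissible for $\bfb^{\bfs}$. The least common multiple of their braids is $\bfs^{-1}(\bfx\vee\bfw)$, which has length less than $n$. We apply the induction hypothesis and pull back along $\Phi_{\bfs}$. This gives admissible words $xu_1$ and $sam$ for $\bfx\vee\bfw$ with
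\[
\Phi_{xu_1}=\Phi_{sam}\qquad\text{and}\qquad K_x\cap K_{\bfw}=K_{sam}\ .
\]
In the same way we obtain admissible words $yv_1$ and $ta'm'$ for $\bfy\vee\bfw$ with
\[
\Phi_{yv_1}=\Phi_{ta'm'}\qquad\text{and}\qquad K_y\cap K_{\bfw}=K_{ta'm'}\ .
\]
The words $m$ and $m'$ are admissible for $\bfb^{\bfw}$. The least common multiple of their braids is $\bfw^{-1}(\bfx\vee\bfy)$, which again has length less than $n$. A third application of the induction hypothesis gives admissible words $samu_2$ and $ta'm'v_2$ for $\bfx\vee\bfy$ that define the same morphism and satisfy $K_{sam}\cap K_{ta'm'}=K_{samu_2}$.

Put $u=u_1u_2$ and $v=v_1v_2$. Then $xu$ and $yv$ are admissible words for $\bfx\vee\bfy$, and $\Phi_{xu}=\Phi_{samu_2}=\Phi_{yv}$. By Proposition \ref{prop_square} we have $K_x\cap K_y\subseteq K_{\bfs}\cap K_{\bft}=K_{\bfw}$. Therefore
\[
K_x\cap K_y=(K_x\cap K_{\bfw})\cap(K_y\cap K_{\bfw})=K_{sam}\cap K_{ta'm'}=K_{xu}\ .\qedhere
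\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm_lcm}]
If $\bfx=\bfy$ in Proposition \ref{prop_lcm}, then $u$ and $v$ are empty. So $\Phi_{\bfx}$ and $K_{\bfx}$ are well-defined, and Part (i) is contained in the proposition.

By Part (i) we have $K_{\bfy}\subseteq K_{\bfx}$ if and only if $K_{\bfx\vee\bfy}=K_{\bfy}$. By \eqref{eq_degree} this holds if and only if $\ell(\bfx\vee\bfy)=\ell(\bfy)$, which means that $\bfx\preceq\bfy$. In this case the word $u$ represents $\bfx^{-1}\bfy$ and is admissible for $\bfb^{\bfx}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor_faithful}]
For $\bfx,\bfy\in M(\bfb)$ we have $\Phi_{\bfx\bfy}=\Phi_{\bfy}\circ\Phi_{\bfx}$. Let $\delta$ be the order of $F$ on $S$ and set $\bfz=\bfb F(\bfb)\cdots F^{\delta-1}(\bfb)$. Then $\bfz\in M(\bfb)$. The relation $\bfx\bfb=\bfb F(\bfx)$ shows that $\bfz$ commutes with every $\bfx\in M(\bfb)$. So every $\gamma\in\Gamma(\bfb)$ has the form $\bfz^{-n}\bfx$ with $n\geq 0$ and $\bfx\in M(\bfb)$, and the formula $\Phi_\gamma=\Phi_{\bfx}\circ\Phi_{\bfz}^{-n}$ defines a right action on $X(\bfb)^{\perf}$. This action commutes with $G^F$. As we saw in the proof of Theorem \ref{mainthm_building}, it is therefore trivial on $\Delta(G)$.

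Suppose that $\Phi_\gamma$ comes from an endomorphism of $X(\bfb)$. Then $\Phi_{\bfx}$ factors through $\Phi_{\bfz^n}$, and so $K_{\bfx}\subseteq K_{\bfz^n}$. By Theorem \ref{mainthm_lcm}\,(ii) the braid $\gamma$ is positive and admissible for $\bfb$, that is, $\gamma\in M(\bfb)$. In particular, if $\Phi_\gamma$ comes from an automorphism of $X(\bfb)$, then both $\gamma$ and $\gamma^{-1}$ are positive, and $\gamma=1$. So the action is faithful.
\end{proof}

\bigskip
\part{Examples}

\section{The longest element and special isogenies}

\begin{example}\label{example_w0}
Assume \eqref{eq_hyp} and suppose that $F$ acts on $W$ as conjugation by $w_0$. Every Dynkin type has a form over $\F_q$ with this property. Each generator $\bfs$ divides the reduced braid $\bfw_0$ and satisfies $\bfs\bfw_0=\bfw_0F(\bfs)$. So $M(\bfw_0)=\Br^+$ and $\Gamma(\bfw_0)=\Br$. The group $G^F$ acts faithfully on the open subset $X(w_0)$ of $\calB$, and no nontrivial braid acts by an automorphism of this variety. Hence $(g,\gamma)\mapsto g\circ\Phi_\gamma^{-1}$ is an embedding
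\[
G^F\times\Br\hookrightarrow\Aut_k\big(X(w_0)^{\perf}\big).
\]
\end{example}

\begin{example}
For the unitary group in three variables, Example \ref{example_w0} is completely explicit. A flag is a pair $(v,u)\in\PP^2\times\PP^2$ with $v\cdot u=0$. Writing $v^{(q)}$ for the vector of $q$-th powers of the coordinates of $v$, we have $F(v,u)=(u^{(q)},v^{(q)})$. The threefold $X(w_0)$ is defined by $v\cdot v^{(q)}\neq0$ and $u\cdot u^{(q)}\neq0$. The two shifts are given by cross products:
\[
\Phi_1(v,u)=\big(u\times v^{(q)},\,u\big)\qquad\text{and}\qquad\Phi_2(v,u)=\big(v,\,v\times u^{(q)}\big).
\]
They satisfy $\Phi_1\Phi_2\Phi_1=F=\Phi_2\Phi_1\Phi_2$. By Corollary \ref{maincor_faithful}, for every $q$ all relations between $\Phi_1$ and $\Phi_2$ follow from this braid relation.
\end{example}

\begin{example}\label{example_BC}
Let $G$ and $G'$ be of types $B_n$ and $C_n$ over $\F_q$, with $n\geq3$, and let $w$ be an element of full support in their common Weyl group. The two varieties $X_G(w)$ and $X_{G'}(w)$ have the same dimension and, by \cite[Theorem 7.1]{DL}, the same Euler characteristic. If $q$ is even, the special isogeny $G\rightarrow G'$ induces a universal homeomorphism between them. If $q$ is odd, their perfections are not isomorphic, by Corollary \ref{maincor_group}.
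\end{example}

\end{document}
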